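# Global co-coupled synchronization of fractional-order unified chaotic systems: arbitrary orders and an exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known range of coupling coefficients for two co-coupled fractional-order unified systems rests on assumed bounds for the trajectories and on equal orders. We remove both assumptions. Using the remainder in the fractional product rule as a source of damping, we prove that the coupled system is ultimately bounded for every $a\in[0,1]$ and all orders $\alpha,\beta,\gamma\in(0,1)$, including the Lü and Chen cases. This gives coefficients that synchronize all initial states, the exact decay exponent of the error, and a complete list of the variables through which synchronization can be achieved. For equal orders and $d_1$ in an explicit unbounded range, global synchronization holds if and only if $(2d_2-29a+1)(2d_1+25a+10)\ge(25a+10)(28-35a)$.

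PACS: 05.45.Xt

## 1. Introduction

Chaos synchronization has been studied intensively since the work of Pecora and Carroll [1]. A standard test case is the unified system [2], which passes through the Lorenz, Lü and Chen systems as a parameter $a$ runs from 0 to 1. Criteria for linearly coupled integer-order systems of this family are given in [3,4]. Fractional-order synchronization is surveyed in [5].

Sun, Ren and Qiu [6] considered two co-coupled (bidirectionally coupled) fractional-order unified systems and proposed the range

$$d_1>27-15a,\qquad d_2>12a+22,\qquad d_3>(52-a)/6. \tag{1}$$

Their derivation takes equal orders, replaces the fractional derivative of the error by an ordinary one, and assumes that a trajectory satisfies $|y|<40$ and $|z|<50$. The replacement can now be avoided with the inequality $\partial^q(f^2)\le2f\partial^qf$ [7–9]. The assumed bounds are the real obstacle. That inequality gives dissipativity of the fractional Lorenz system [10], but the usual quadratic function works for the unified system only when $a<1/29$ [11]. Beyond this value, boundedness is delicate even at integer order [12–14]. To our knowledge, no global bound and no unconditional co-coupled synchronization theorem has been proved for the whole fractional family.

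We prove both, for all orders in $(0,1)$. For equal orders and large $d_1$ we also obtain a necessary and sufficient condition. The method is to keep the remainder that the above inequality discards. The identity containing this remainder is well known [15], and Constantin and Vicol [16] used lower bounds for its spatial analogue in fluid equations. The new step is Lemma 4, which shows that the remainder overcomes the destabilizing term $(29a-1)y^2$.

Section 2 gives the fractional inequalities and the model. Section 3 establishes a synchronization principle for unequal orders. Section 4 proves the main results, Theorems 2–4, and evaluates two examples. Section 5 concludes.

## 2. Fractional-order derivative and the coupled unified system

### 2.1 Fractional-order derivative and its remainder

Let $0<q<1$, let $*$ denote convolution on $[0,t]$, and put $I^qf=\frac{t^{q-1}}{\Gamma(q)}*f$. We write $\partial^qf=\phi$ if $\phi$ is continuous and $f=f(0)+I^q\phi$. This is the Caputo derivative, that is, the Riemann–Liouville derivative of $f-f(0)$. It is the version for which finite initial values, as prescribed in [6], are meaningful.

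In integrals over the whole past we set $f(t)=f(0)$ for $t<0$. Define $\Delta_\tau f(t)=f(t)-f(t-\tau)$ and

$$k_q(t)=\frac{t^{-q}}{\Gamma(1-q)},\qquad \mu_q=\frac q{\Gamma(1-q)},\qquad \nu_q(t)=\mu_qt^{-1-q},\qquad \theta_q=\frac{2^{1+q}\sin\pi q}{\pi(1+q)}.$$

If $f$ is absolutely continuous and is $C^1$ for $t>0$, integration by parts gives

$$\partial^qf(t)=\int_0^\infty\Delta_\tau f(t)\,\nu_q(\tau)\,d\tau,\qquad t>0. \tag{2}$$

We use the following standard facts [17,18]. A system with locally Lipschitz right side has a unique solution, which continues as long as it is bounded. On a fixed finite interval, the solution of a linear system is bounded by a constant times the size of its initial value and input. With $E_q$ the Mittag-Leffler function and $\Omega>0$, the kernel $K_{q,\Omega}=-\frac d{dt}E_q(-\Omega t^q)$ is a completely monotone probability density with Laplace transform $\Omega/(\Omega+s^q)$, and

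$$f=f(0)E_q(-\Omega t^q)+\Omega^{-1}K_{q,\Omega}*(\partial^qf+\Omega f). \tag{3}$$

All limits are taken as $t\to\infty$ unless stated otherwise, and $\|f\|_T=\sup_{[0,T]}|f|$. For bounded $f$ and integrable $k\ge0$ we have $\limsup k*f\le(\int k)\limsup f$.

**Lemma 1** If $\partial^qf_1$ and $\partial^qf_2$ exist, then

$$\partial^q(f_1f_2)=f_1\partial^qf_2+f_2\partial^qf_1-\int_0^\infty\Delta_\tau f_1\,\Delta_\tau f_2\,\nu_q\,d\tau .$$

In particular,

$$\tfrac12\partial^q(f^2)=f\partial^qf-G_q[f],\qquad G_q[f]=\tfrac12\int_0^\infty(\Delta_\tau f)^2\nu_q\,d\tau\ge0. \tag{4}$$

**Proof** If both derivatives are polynomials, apply (2) to $\Delta(f_1f_2)=f_1\Delta f_2+f_2\Delta f_1-\Delta f_1\Delta f_2$. In general, approximate the derivatives uniformly on $[0,T]$ by polynomials. Their $I^q$-integrals converge in the Hölder norm of exponent $q$. Since $\min(\tau,T)^{2q}\nu_q(\tau)$ is integrable, the right side of the formula converges uniformly. Apply $I^q$ and pass to the limit. ∎

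**Lemma 2** Let $\omega,\Omega>0$ and $\bar f(t)=\int_0^\infty\omega e^{-\omega\tau}f(t-\tau)d\tau$. At every time,

$$(f-\bar f)^2\le\frac{G_q[f]}{\theta_q\omega^q},\qquad \big(\omega e^{-\omega t}*\partial^qf\big)^2\le\frac{\omega^q}{\theta_q}G_q[f]. \tag{5}$$

Moreover,

$$\mu_q\Omega K_{q,\Omega}\le\nu_q. \tag{6}$$

**Proof** By scaling time, take $\omega=1$. The first inequality follows from the Cauchy–Schwarz inequality, because

$$2\int_0^\infty\frac{e^{-2\tau}}{\nu_q(\tau)}d\tau=\frac{\Gamma(2+q)}{2^{1+q}\mu_q}=\frac1{\theta_q}.$$

For the second, put $H=k_q*e^{-t}$ and $\chi=H'=k_q-H$. Then $\chi$ is $O(t^{-q})$ at zero and $O(t^{-1-q})$ at infinity, and $\int_0^\infty\chi=0$. Its Laplace transform is $s^q/(1+s)$. Hence

$$e^{-t}*\partial^qf=\chi*(f-f(0))=-\int_0^\infty\chi(\tau)\Delta_\tau f\,d\tau .$$

For $\operatorname{Re}s=q/2$, integration by parts, the beta integral and the reflection formula give

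$$\int_0^\infty t^s\chi\,dt=-s\,\frac{\Gamma(1+s-q)\Gamma(q-s)}{\Gamma(1-s)}=-\Gamma(1+s)\frac{\sin\pi s}{\sin\pi(q-s)}.$$

On this line $q-s$ is the complex conjugate of $s$, so the last quotient has modulus one. Plancherel's theorem for the Mellin transform yields $\int t^{1+q}\chi^2dt=\int t^{1+q}e^{-2t}dt$. The same Cauchy–Schwarz estimate therefore applies.

For (6), write $K_{q,\Omega}(t)=\int ye^{-yt}dm(y)$ with a probability measure $m$. Since $xe^{-x}\le1/(1+x)$ for $x\ge0$,

$$tK_{q,\Omega}(t)\le\int\frac{dm(y)}{1+yt}=1-\frac{\Omega}{\Omega+t^{-q}}\le\frac{t^{-q}}\Omega .\qquad∎$$

### 2.2 Co-coupled fractional-order unified systems

For $a\in[0,1]$ put

$$\sigma=25a+10,\qquad r=28-35a,\qquad c=29a-1,\qquad b=(8+a)/3 .$$

Let $\alpha,\beta,\gamma\in(0,1)$ and $d_1,d_2,d_3\ge0$. The state $X=(x,y,z)$ obeys

$$\begin{cases}\partial^\alpha x=\sigma(y-x)+d_1(x'-x)\\ \partial^\beta y=rx+cy-xz+d_2(y'-y)\\ \partial^\gamma z=xy-bz+d_3(z'-z),\end{cases} \tag{7}$$

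and $X'=(x',y',z')$ obeys the same equations with $X$ and $X'$ exchanged. The pair *synchronizes globally* if every solution exists for all $t\ge0$ and $X-X'\to0$.

Set

$$\sigma_1=\sigma+2d_1,\qquad h=2d_2-c,\qquad B=b+2d_3,\qquad g=\sigma/\sigma_1\in(0,1].$$

The mean $(u,v,w)=(X+X')/2$ and the error $e=(\xi,\eta,\zeta)=(X-X')/2$ satisfy

$$\begin{cases}\partial^\alpha u=\sigma v-\sigma u\\ \partial^\beta v=ru+cv-uw-\xi\zeta\\ \partial^\gamma w=uv+\xi\eta-bw\end{cases}\qquad \begin{cases}\partial^\alpha\xi=\sigma\eta-\sigma_1\xi\\ \partial^\beta\eta=(r-w)\xi-h\eta-u\zeta\\ \partial^\gamma\zeta=v\xi+u\eta-B\zeta .\end{cases} \tag{8}$$

## 3. The principle of co-coupled synchronization for unequal orders

Along a given solution, the error between two co-coupled copies of a smooth $n$-dimensional system satisfies

$$\partial^{q_i}e_i=(M(t)e)_i+\Phi_i(t),\qquad q_i\in(0,1),\quad i=1,\dots,n, \tag{9}$$

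with $\Phi=0$ and a continuous matrix $M$. We call $M$ *input-stable* if there is a constant $C$ such that

$$\|e\|_T\le C\,(|e(0)|+\|\Phi\|_T)$$

for all $T$, all continuous $\Phi$ and all solutions of (9).

With unequal orders, an energy estimate produces a sum of derivatives of different orders, as in [19]. We need the following comparison result.

**Lemma 3** Let $U_i\ge0$, $U=\sum U_i$ and $m=\max q_i$. Suppose that on $[0,T]$

$$\sum_i\partial^{q_i}U_i+\delta U\le F,$$

where $\delta>0$ and $F\ge0$ is continuous.

(a) If $q_j=m$, then $\|U_j\|_T\le C(U(0)+\|F\|_T)$.

(b) If also $\partial^{q_i}U_i\le LU+F$ for every $i$, with continuous $L\ge0$ and $\|L\|_T\le\Lambda$, then $\|U\|_T\le C'(U(0)+\|F\|_T)$.

Here $C$ depends only on $\delta$ and the orders, and $C'$ depends also on $\Lambda$. If the inequalities hold on $[0,\infty)$ and $U,F,L$ are bounded, both statements remain true with $\|\cdot\|_T$ replaced by $\limsup$ and $U(0)$ omitted.

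**Proof** Choose $\varepsilon>0$ with $\sum\varepsilon^{q_i}\le\delta/2$. Put $J_q=t^{q-1}e^{-\varepsilon t}/\Gamma(q)$, let $J_0$ be the unit mass at zero, and put $n_q=(1-e^{-\varepsilon t})\nu_q\ge0$. The Laplace transforms of $J_q$ and $n_q$ are $(s+\varepsilon)^{-q}$ and $(s+\varepsilon)^q-s^q$. Thus $\int n_q=\varepsilon^q$ and

$$J_m*\partial^{q_i}U_i=J_{m-q_i}*U_i-n_{q_i}*J_m*U_i-U_i(0)\,J_m*k_{q_i}.$$

Let $V=J_m*U$. Summing and dropping nonnegative terms on the left, we obtain

$$U_j+\delta V\le J_m*F+\Big(\sum_in_{q_i}\Big)*V+\sum_iU_i(0)\,J_m*k_{q_i}.$$

Since $m\ge q_i$, each $J_m*k_{q_i}$ is bounded, and it tends to zero. The middle term on the right is at most $\frac\delta2\|V\|_T$. This bounds first $V$ and then $U_j$, proving (a).

For (b), put $K=\sum K_{q_i,1}$. By (3),

$$U\le\sum_iU_i(0)E_{q_i}(-t^{q_i})+K*\big((1+L)U+F\big).$$

Since $J_m>0$, dominated convergence gives a number $A$ with $(1+\Lambda)\int(K-AJ_m)_+\le\frac12$. Now $K*U\le AV+(K-AJ_m)_+*U$, so (b) follows from the bound on $V$. Taking upper limits in the same inequalities proves the last assertion. ∎

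**Theorem 1** Let $M$ be bounded and continuous on $[0,\infty)$.

(a) Suppose that for some constant positive diagonal matrix $\Pi$, the form $e^T\Pi M(t)e$ is uniformly negative definite for all large $t$. Then $M$ is input-stable.

(b) Suppose that $M$ is input-stable, $\Phi=0$ and $e(0)\ne0$. Then

$$0<\limsup t^{q_*}|e(t)|<\infty,\qquad q_*=\min\{q_i:e_i(0)\ne0\}. \tag{10}$$

**Proof** (a) Put $U_i=\Pi_{ii}e_i^2$ and $N_T=|e(0)|+\|\Phi\|_T$. By (4) and Young's inequality, $\sum\partial^{q_i}U_i+\delta U\le C|\Phi|^2$ after a fixed time $t_1$. Before $t_1$ we have $|e|\le CN_T$. Hence both hypotheses of Lemma 3 hold with constant $L$ and $F=CN_T^2$.

(b) Let $\varpi(t)=(1+t/T_0)^{q_*}$ for $t\ge0$, and let $\tilde e=\varpi e$. By Lemma 1 and (2), $\tilde e$ solves (9) with

$$\Phi_i(t)=\int_0^t\Big(\frac{\varpi(t)}{\varpi(t-\tau)}-1\Big)\tilde e_i(t-\tau)\nu_{q_i}(\tau)d\tau+(\varpi(t)-1)\,e_i(0)\,k_{q_i}(t).$$

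The last term is bounded on $(0,\infty)$ by the definition of $q_*$. The substitution $\tau=(T_0+t)s$ bounds the integral by

$$\mu_{q_i}T_0^{-q_i}\|\tilde e\|_t\int_0^1\big((1-s)^{-q_*}-1\big)s^{-1-q_i}ds ,$$

which is finite. For large $T_0$, input stability gives $\|\tilde e\|_T\le C+\frac12\|\tilde e\|_T$ with $C$ independent of $T$. This is the upper bound.

For the lower bound choose $i$ with $q_i=q_*$ and $e_i(0)\ne0$. Then

$$I^{1-q_*}(e_i-e_i(0))=\int_0^t(Me)_i\,d\tau .$$

The left side is asymptotic to $-e_i(0)t^{1-q_*}/\Gamma(2-q_*)$. If $e=o(t^{-q_*})$, the right side would be $o(t^{1-q_*})$, a contradiction. ∎

The exponent $\min q_i$ is known near stable equilibria of autonomous systems [20], whereas here $M$ may follow a chaotic trajectory. The Gerschgorin argument of [6] corresponds to $\Pi=I$. So (1) is valid, for all orders, along bounded solutions that obey the bounds assumed there. We now dispense with that assumption.

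## 4. Global co-coupled synchronization of fractional-order unified systems

### 4.1 Ultimate boundedness

Put $c_*=c+2$, so that $c_*>c+b/2>0$. Define $\omega$ by $\theta_\beta\omega^\beta=2c_*$, and set

$$\lambda(\kappa)=\frac{2c_*}\sigma\Big[2\kappa+\frac{(\kappa+\omega^\alpha)^2}{\theta_\alpha\omega^\alpha}\Big],\qquad \lambda_0=\lambda(\sigma).$$

When all orders equal $q$,

$$\lambda_0=4c_*+\frac1\sigma\Big(\sigma+\frac{2c_*}{\theta_q}\Big)^2. \tag{11}$$

For a number $\lambda>0$, put $p=\lambda/\sigma$, $\rho=\lambda+r$ and

$$Q_\kappa(f_1,f_2)=p(\kappa-b/2)f_1^2+pG_\alpha[f_1]+G_\beta[f_2].$$

**Lemma 4** Let $\kappa\ge\sigma$ and $\lambda\ge\lambda(\kappa)$. If $\partial^\alpha f_1=\sigma f_2-\kappa f_1$ and $\partial^\beta f_2$ exists, then

$$(c+b/2)f_2^2\le Q_\kappa(f_1,f_2)+Ce^{-2\omega t},$$

where $C$ depends only on the parameters and the initial values.

**Proof** Convolve the equation with $\omega e^{-\omega t}$. With $\epsilon=(f_2(0)-\kappa f_1(0)/\sigma)e^{-\omega t}$, the result can be written

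$$f_2-\epsilon=(f_2-\bar f_2)+\frac\kappa\sigma f_1-\frac\kappa\sigma(f_1-\bar f_1)+\frac1\sigma\,\omega e^{-\omega t}*\partial^\alpha f_1 .$$

By (5),

$$|f_2-\epsilon|\le\sqrt{\frac{G_\beta[f_2]}{\theta_\beta\omega^\beta}}+\frac\kappa\sigma|f_1|+\frac{\kappa+\omega^\alpha}\sigma\sqrt{\frac{G_\alpha[f_1]}{\theta_\alpha\omega^\alpha}} .$$

The Cauchy–Schwarz inequality and $\kappa^2/(\kappa-b/2)\le2\kappa$ give

$$(f_2-\epsilon)^2\le\Big[\frac1{2c_*}+\frac1{\lambda\sigma}\Big(2\kappa+\frac{(\kappa+\omega^\alpha)^2}{\theta_\alpha\omega^\alpha}\Big)\Big]Q_\kappa\le\frac{Q_\kappa}{c_*}.$$

Since $c_*>c+b/2$, Young's inequality finishes the proof. ∎

**Theorem 2** For every $a\in[0,1]$, all $\alpha,\beta,\gamma\in(0,1)$ and all $d_i\ge0$, every solution of (8) is global and bounded, and

$$\limsup|(u,v,w,\xi,\eta,\zeta)|\le R,$$

where $R$ depends only on $a$, the orders and $d_1$. If $h\ge h_0>0$, one can take $R=R(h_0)$ depending only on $a$, the orders and $h_0$.

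**Proof** Put

$$U_1=p(u^2+\xi^2),\qquad U_2=v^2+\eta^2,\qquad U_3=(w-\rho)^2+\zeta^2,$$

and $N=(w-\rho)(uv+\xi\eta)+\zeta(v\xi+u\eta)$. From (4), (8) and $2w(w-\rho)\ge(w-\rho)^2-\rho^2$, we obtain

$$\begin{aligned}\tfrac12\partial^\alpha U_1&=\lambda(uv+\xi\eta)-p\sigma u^2-p\sigma_1\xi^2-pG_\alpha[u]-pG_\alpha[\xi],\\ \tfrac12\partial^\beta U_2&=-\lambda(uv+\xi\eta)-N+cv^2-h\eta^2-G_\beta[v]-G_\beta[\eta],\\ \tfrac12\partial^\gamma U_3&\le N-\tfrac b2U_3+\tfrac b2\rho^2 .\end{aligned} \tag{12}$$

Add these and apply Lemma 4 to $(u,v)$. For every $\lambda\ge\lambda_0$,

$$\partial^\alpha U_1+\partial^\beta U_2+\partial^\gamma U_3+bU\le b\rho^2+Ce^{-2\omega t}+(b-2h)\eta^2-2Q_{\sigma_1}(\xi,\eta). \tag{13}$$

In general, take $\lambda=\lambda(\sigma_1)\ge\lambda_0$ and $\delta=b$, and apply Lemma 4 to $(\xi,\eta)$, using $-h\le c$. If $h\ge h_0>0$, take instead $\lambda=\lambda_0$ and $\delta=\min(b,2h_0)$, and use $Q_{\sigma_1}\ge0$. In either case the first hypothesis of Lemma 3 holds with $F=b\rho^2+Ce^{-2\omega t}$.

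Let $U_j$ be a component of maximal order. Lemma 3(a) bounds it independently of $T$. Since $|N|\le2(U_1U_2U_3/p)^{1/2}$ and $-h\le c$, (12) shows that the derivative of each $U_i$ is at most

$$C_0(1+U_j^{1/2})U+b\rho^2,$$

where $C_0$ depends only on $a$ and $\lambda$. Lemma 3(b) now bounds $U$ independently of $T$, so the solution is global and bounded. Finally, apply (a) and (b) in their upper-limit form. Since $\limsup F=b\rho^2$, the resulting bound depends only on $a,\lambda,\delta$ and the orders. ∎

Taking $d_i=0$ shows that the single fractional Lü and Chen systems are ultimately bounded. The mechanism is specific to fractional order. With $c_*>\max(0,c+b/2)$, the proof works for any real $r,c$ and $\sigma\ge b>0$. This includes $c>\sigma+b$, where the integer-order flow expands volume.

### 4.2 Range of coupling coefficients

**Theorem 3** Let $a\in[0,1]$ and $\alpha,\beta,\gamma\in(0,1)$.

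(a) If $h<gr$, the pair does not synchronize globally.

(b) Let $h\ge h_0>0$ and $R=R(h_0)$. The pair synchronizes globally if

$$h>g(|r|+R)+\frac{g^2R^2}{4B}.$$

(c) For equal orders, the pair synchronizes globally if $h\ge b/2$ and

$$4\lambda_0\min(h,B)>g(\lambda_0+r)^2 .$$

In (b) and (c), every solution with $X(0)\ne X'(0)$ has the exact rate (10).

**Proof** (a) System (8) has the equilibrium

$$u=v=\zeta=0,\qquad w=r-h/g>0,\qquad \eta=\sqrt{bw/g},\qquad \xi=g\eta,$$

at which $e\ne0$. Such obstructions are familiar at integer order [21].

(b), (c) Let $M(t)$ be the matrix of the error equations in (8). It is bounded by Theorem 2. For $P>0$ and $\Pi=\operatorname{diag}(P/\sigma,1,1)$,

$$e^T\Pi Me=-\frac Pg\xi^2+(P+r-w)\xi\eta-h\eta^2+v\xi\zeta-B\zeta^2 .$$

Completing squares shows that Theorem 1 applies whenever

$$\limsup\Big[\frac{(P+r-w)^2}{4h}+\frac{v^2}{4B}\Big]<\frac Pg. \tag{14}$$

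For (b), take $P=2h/g-|r|-R>0$. The left side of (14) is at most $h/g^2+R^2/(4B)$, which is less than $P/g$.

For (c), take $P=\lambda=\lambda_0$. By (13) and (3), $\limsup U\le\rho^2$. The left side of (14) is then at most $\rho^2/(4\min(h,B))<P/g$. ∎

**Corollary** For all $a\in[0,1]$ and all orders in $(0,1)$:

(i) There is $d_2^*$ such that $d_2>d_2^*$ gives global synchronization for all $d_1,d_3\ge0$.

(ii) Fix $d_2,d_3\ge0$. For all large $d_1$, global synchronization holds if $d_2>(29a-1)/2$ and fails if $d_2<(29a-1)/2$.

(iii) Coupling through a given set of variables can achieve global synchronization if and only if the set contains $y$, or it contains $x$ and $a<1/29$.

**Proof** For (i), use Theorem 3(b) with $h_0=1$, $g\le1$ and $B\ge b$. For (ii), note that $g\to0$ as $d_1\to\infty$, and use Theorem 3(b) with $h_0=h$ or Theorem 3(a). These statements give sufficiency in (iii). In the remaining cases $d_2=0$, and either $g=1$ or $c\ge0$. Then $h-gr\le-g(c+r)=-g(27-6a)<0$. ∎

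### 4.3 The exact threshold

**Theorem 4** Let $a\in[0,1]$ and $\alpha=\beta=\gamma=q\in(0,1)$. With $\lambda_0$ from (11), put $\ell=\max(g\lambda_0,3b/2)$ and assume

$$2\ell\le\mu_q\sigma_1,\qquad \ell+gr<2B. \tag{15}$$

Then the pair synchronizes globally if and only if

$$(2d_2-c)(2d_1+\sigma)\ge\sigma r. \tag{16}$$

If (16) is strict, every nonzero error satisfies $0<\limsup t^q|e(t)|<\infty$.

Condition (15) does not involve $d_2$. It holds for all sufficiently large $d_1$, even with $d_3=0$, because then $\ell=3b/2$ and $gr$ is small.

**Proof** Condition (16) says $h\ge gr$, so necessity is Theorem 3(a). Assume $h\ge gr$ and fix a solution of (8). Take $\lambda=\ell/g\ge\lambda_0$. Since $\lambda_0\ge10$ and $r\ge-7$, we have $\rho>0$. Also $g\rho=\ell+gr$.

Write $\mathcal Kf(t)=\int_0^\infty K_{q,\sigma_1}(\tau)f(t-\tau)d\tau$. By (3), $\partial^q\mathcal Kf=\sigma_1(f-\mathcal Kf)$. Put

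$$\varphi=\mathcal K\eta,\qquad \psi=\eta-\varphi,\qquad S=\int_0^\infty K_{q,\sigma_1}(\tau)(\Delta_\tau\eta)^2d\tau .$$

Jensen's inequality, (6) and expansion of the square give

$$\psi^2\le S,\qquad G_q[\eta]\ge\tfrac12\mu_q\sigma_1S,\qquad \eta^2-\mathcal K(\eta^2)=2\eta\psi-S. \tag{17}$$

The first error equation gives $\xi=g\varphi+\epsilon$, where $\epsilon=(\xi(0)-g\eta(0))E_q(-\sigma_1t^q)\to0$.

*Step 1: an attracting ellipsoid whose boundary passes through the origin.* We have $p\sigma_1g^2=\ell$ and $b/(2\sigma_1)\le2/15$. By (15), (17) and the Cauchy–Schwarz inequality,

$$Q_{\sigma_1}(\xi,\eta)\ge\tfrac{13}{15}\ell(\xi/g)^2+\ell\psi^2\ge\tfrac{13}{28}\ell(\eta+\epsilon/g)^2 .$$

If $r<0$, then $a>4/5$ and $\lambda_0>4c_*>96$, so $-gr\le7g<\ell/12$. In all cases, therefore,

$$b/2-h\le\ell/3+\ell/12<\tfrac{13}{28}\ell .$$

Now (13) gives $\partial^qU+bU\le b\rho^2+o(1)$, and (3) gives $\limsup U\le\rho^2$. In particular,

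$$Y:=2\rho w-v^2-w^2\ge\eta^2-o(1). \tag{18}$$

*Step 2: a functional for the error.* Keep the functions $u,v,w$ fixed. In this step and the next, let $e$ be any solution of the linear error equations with an input $\Phi$, and define $\varphi,\psi,S$ from it. Then (17) still holds, and $\epsilon$ acquires the additional term $\sigma_1^{-1}K_{q,\sigma_1}*\Phi_1$. Define

$$W=\eta^2+\zeta^2+\frac{gr}{\sigma_1}\mathcal K(\eta^2).$$

Since $\mathcal K(\eta^2)\le2\eta^2+2S$ and $gr/\sigma_1\ge-7/10$,

$$\eta^2+\zeta^2-\tfrac7{10}\mathcal K(\eta^2)\le W\le C(\eta^2+\zeta^2+S). \tag{19}$$

Use (4), (17) and $\varphi\eta+\eta\psi=\eta^2$. The terms $u\eta\zeta$ cancel, leaving

$$\tfrac12\partial^qW\le-(h-gr)\eta^2-\tfrac12(\mu_q\sigma_1+gr)S-B\zeta^2-gw\varphi\eta+gv\varphi\zeta+\mathcal E,$$

where $\mathcal E=\epsilon\,((r-w)\eta+v\zeta)+\eta\Phi_2+\zeta\Phi_3$. By Young's inequality,

$$-w\varphi\eta+v\varphi\zeta=-w\varphi^2-w\varphi\psi+v\varphi\zeta\le-\frac Y{2\rho}\varphi^2+\frac\rho2(\psi^2+\zeta^2).$$

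Hence

$$\partial^qW\le-2(h-gr)\eta^2-(\mu_q\sigma_1-\ell)S-(2B-\ell-gr)\zeta^2-\frac g\rho Y\varphi^2+2\mathcal E. \tag{20}$$

By (15), the coefficients of $S$ and $\zeta^2$ are strictly negative.

*Step 3: the case $h>gr$.* Put $N_T=|e(0)|+\|\Phi\|_T$, so that $\|\epsilon\|_T\le CN_T$. We have $\varphi^2\le2\eta^2+2S$, and $\liminf Y\ge0$ by Step 1. After a fixed time $t_1$, (19), (20) and Young's inequality therefore give

$$\partial^qW+\delta W\le CN_T^2$$

for some $\delta>0$. This also holds before $t_1$ with a larger $C$, since $|e|\le CN_T$ there. By (3), $W\le CN_T^2$ on $[0,T]$. The left inequality in (19) then bounds $\|\eta\|_T$ and $\|\zeta\|_T$ by $CN_T$, and the same follows for $\xi=g\varphi+\epsilon$. Thus $M$ is input-stable, and Theorem 1(b) applies.

*Step 4: the case $h=gr$.* Return to the actual error, which is bounded and has $\Phi=0$. By (18) and (20), for some $\delta>0$,

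$$\partial^qW\le-\delta(S+\zeta^2+\eta^2\varphi^2)+o(1).$$

Boundedness, (19) and $\eta^4\le2\eta^2(\varphi^2+S)$ give $W_+^2\le C(S+\zeta^2+\eta^2\varphi^2)$. Hence $\partial^qW\le-\delta'W_+^2+o(1)$ with $\delta'>0$. For each $\varepsilon>0$ we have $W_+^2\ge2\varepsilon W-\varepsilon^2$, so (3) gives $\limsup W\le\varepsilon/2$. Thus $\limsup W\le0$. By (19),

$$\limsup(\eta^2+\zeta^2)\le\tfrac7{10}\limsup\eta^2 .$$

Therefore $\eta,\zeta\to0$, and then $\xi\to0$. ∎

### 4.4 Examples

The following values come from direct evaluation of the formulas. We use $\mu_q\ge q(1-q)$.

*Lü system.* Take the case of [6], with $a=0.8$ and all orders $0.95$. Then $\sigma=30$, $r=0$, $c=22.2$, $\theta_q>0.0986$ and $\lambda_0<9150$. If all $d_i\ge130$, then

$$\sigma_1\min(h,B)\ge290\times237.8>\sigma\lambda_0/4,$$

so Theorem 3(c) gives synchronization from every initial state.

If $d_1\ge1700$ and $d_3\ge19$, then $\ell<80.1$, $\mu_q\sigma_1>162$ and $2B>81$, so (15) holds. In this range the pair synchronizes globally **if and only if $d_2\ge11.1$**. By comparison, (1) requires $d_2>31.6$.

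*Lorenz system.* Take $a=0$, $d_2=0$, any $d_3\ge0$ and equal orders $q\in[0.05,0.95]$. Then $\theta_q>0.09$ and $\lambda_0<112$. The necessary condition (16) reads $\sigma_1\ge280$. When it holds, $\ell=4$, $\mu_q\sigma_1>13$ and $\ell+gr\le5<2B$, so (15) is automatic. The pair therefore synchronizes globally **if and only if $d_1\ge135$**.

## 5. Conclusions

The memory of the fractional derivative supplies enough damping to bound all solutions of the co-coupled unified system, for every $a\in[0,1]$ and all orders in $(0,1)$. Fixed linear coupling then synchronizes all initial states, at the exact algebraic rate (10), and coupling through $y$ alone is always enough. For equal orders and under (15), condition (16) is necessary and sufficient, including the case of equality.

Our constants are conservative and grow as $\beta\to1$. We have not decided whether the whole range (1) synchronizes every initial state. The exact threshold outside (15), and for unequal orders at finite $d_1$, also remains open.

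## References

[1] L. M. Pecora, T. L. Carroll, Phys. Rev. Lett. 64 (1990) 821.

[2] J. Lü, G. Chen, D. Cheng, S. Čelikovský, Int. J. Bifurcation Chaos 12 (2002) 2917.

[3] J. Lü, T. Zhou, S. Zhang, Chaos Solitons Fractals 14 (2002) 529.

[4] J. Chen, J. Lu, X. Wu, J. Syst. Sci. Complex., doi:10.1007/s11424-010-8323-2.

[5] F. Zhang, G. Chen, C. Li, J. Kurths, Phil. Trans. R. Soc. A 371 (2013) 20120155.

[6] K. Sun, J. Ren, S. Qiu, Co-coupled synchronization of fractional-order unified chaotic systems, arXiv:0909.2410.

[7] A. A. Alikhanov, Differ. Equ. 46 (2010) 660.

[8] N. Aguila-Camacho, M. A. Duarte-Mermoud, J. A. Gallegos, Commun. Nonlinear Sci. Numer. Simul. 19 (2014) 2951.

[9] H. T. Tuan, H. Trinh, arXiv:1712.02921.

[10] D. Wang, A. Xiao, Nonlinear Dyn. 80 (2015) 287.

[11] D. Li, J. Lu, X. Wu, G. Chen, J. Math. Anal. Appl. 323 (2006) 844.

[12] W.-X. Qin, G. Chen, J. Math. Anal. Appl. 329 (2007) 445.

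[13] R. Barboza, G. Chen, Int. J. Bifurcation Chaos 21 (2011) 3373.

[14] G. A. Leonov, N. V. Kuznetsov, Appl. Math. Comput. 256 (2015) 334.

[15] V. Vergara, R. Zacher, SIAM J. Math. Anal. 47 (2015) 210.

[16] P. Constantin, V. Vicol, Geom. Funct. Anal. 22 (2012) 1289.

[17] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[18] R. Gorenflo, A. A. Kilbas, F. Mainardi, S. V. Rogosin, *Mittag-Leffler Functions, Related Topics and Applications*, Springer, 2014.

[19] J. A. Gallegos, N. Aguila-Camacho, M. A. Duarte-Mermoud, Commun. Nonlinear Sci. Numer. Simul. 83 (2020) 105089.

[20] K. Diethelm, S. Hashemishahraki, H. D. Thai, H. T. Tuan, arXiv:2312.00017.

[21] V. N. Belykh, I. V. Belykh, M. Hasler, Phys. Rev. E 62 (2000) 6332.
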